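\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,norelsize]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The Optimal Ratio for Hiring over Time]{Hiring Secretaries over Time:\\
The Optimal Competitive Ratio Is $e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the hiring problem of Disser et al., applicants with i.i.d.\ costs arrive one
by one, each may be given an irrevocable contract that starts at once, and every
time step must be covered by a contract. We show that the optimal competitive
ratio is exactly $e$. One algorithm attains this ratio for every known
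distribution and every horizon, and no algorithm does better even for uniform
costs. The best previous bounds were $2.472$ from below and, asymptotically,
$4.179$ from above. If at most two applicants may be employed at a time, we show
that the optimal ratio is $2/(w(2+w))\approx 3.152$, where $we^{w+1}=1$. For
unknown distributions, we improve the ratio from $48$ to $8.903$ and prove that
$e$ cannot be attained.
\end{abstract}

\keywords{online algorithm, prophet inequality, cost minimization, Markov chain}
\maketitle

\section{Introduction}

A prophet inequality compares a decision maker who sees random offers one at a
time with a prophet who sees them all in advance. When one reward is chosen from
independent offers, the decision maker can secure half of the prophet's expected
reward~\cite{ks}. For identically distributed offers, the optimal fraction is
about $0.745$~\cite{correa,kertz}. Costs behave differently: when one offer must
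be accepted at minimum cost, no constant factor is possible, even in the i.i.d.\
case~\cite{esfandiari}.

Disser et al.~\cite{disser} found that constant factors return when a service is
procured over time. In their model, a firm must have somebody under contract in
each of $n$ time steps. In step $i$ it meets an applicant whose cost $x_i$ per
step is drawn independently from a fixed distribution. It then commits to a
duration $t_i\ge0$, starting immediately, at total cost $t_ix_i$. A long contract
buys time to search for a cheaper applicant, but its remainder is wasted once that
applicant is found. The prophet always employs the cheapest applicant seen so far.
We determine how closely the firm can approach the prophet's expected cost.

\subsection{Results and Outline}

Our main result is that the optimal competitive ratio is $e\approx2.718$. If at
most two applicants may be employed concurrently, it is approximately $3.152$. We
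treat both settings together.

In \S~\ref{sec:uniform}, we prove the lower bounds by a potential argument
(Theorem~\ref{thm:lower}). They hold for uniform costs, and for randomized
algorithms that know $n$.

In \S~\ref{sec:arbitrary}, we match these bounds for every distribution and every
$n$, with no additive term (Theorem~\ref{thm:upper}). The $e$-competitive algorithm
is simple. If $k-1$ steps are still covered, it accepts an applicant whose cost
has quantile $u\le1/k$, and hires them for about $e/u$ steps. It does not need to
know $n$, provided that wages stop at the end of the horizon.

In \S~\ref{sec:unknown}, we ask whether knowledge of the distribution can be
dropped as well. We give an $8.903$-competitive algorithm that only compares costs
(Theorem~\ref{thm:ranks}), and we show that the optimal ratio for unknown
distributions is strictly larger than $e$ (Theorem~\ref{thm:separation}).

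Two estimates for the Markov chain of our main algorithm are proved in
\S~\ref{sec:markov}.

\subsection{Related Work}

Disser et al.~\cite{disser} obtained ratios of $2.965$ for uniform costs, $6.052$
for arbitrary known distributions, and $48$ for unknown distributions. They gave
an analytical lower bound of $2$ and a computational one of $2.148$. They also
showed that two concurrent contracts suffice at the loss of a factor of $2$,
whereas no constant ratio is possible without overlaps. Three of their ideas
underlie our algorithm: durations inversely proportional to the quantile,
thresholds that relax as a contract runs out, and an analysis that counts the
visits of a Markov chain.

The best bounds so far are due to Chi and Perez-Salazar~\cite{chi}, who optimize a
family of quantile algorithms by linear programming. They obtain an asymptotic
ratio of $4.179$ for arbitrary distributions. For uniform costs they obtain $2.945$
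for all $n$ and $2.908$ asymptotically. They also report a lower bound of about
$2.472$, derived from a relaxation in which contracts are queued. Our proofs do
not rely on these results.

Passing to quantiles is standard for i.i.d.\ prophet
inequalities~\cite{chi,correa}, and describing a policy by its frequencies of
states and actions goes back to Manne~\cite{manne}. Our use of relative ranks
follows the secretary literature, notably Chow et al.~\cite{chow}. Livanos and
Mehta~\cite{livanos} study cost minimization with a single choice. Reward
maximization over time is studied by Abels et al.~\cite{abels} and by
Perez-Salazar and Verdugo~\cite{psv}.

\section{Preliminaries}\label{sec:prelim}

The costs $x_1,x_2,\dots$ are i.i.d., non-negative and of finite mean, with
distribution function $F$. Atoms are allowed. A contract of duration $t_i$ covers
the steps $i,\dots,i+t_i-1$, and every step must be covered. We write
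\[
\ALG_n=\sum_{i=1}^n\min\{t_i,n-i+1\}\,x_i,\qquad
\OPT_n=\sum_{i=1}^n\min\{x_1,\dots,x_i\}.
\]
An algorithm that knows $n$ can end all contracts by step $n$, so that $\ALG_n$ is
the objective of~\cite{chi,disser}. The \emph{competitive ratio} is
$\limsup_n\E[\ALG_n]/\E[\OPT_n]$. An algorithm is \emph{strictly
$\rho$-competitive} if $\E[\ALG_n]\le\rho\,\E[\OPT_n]$ for all $n$. We denote the
$j$-th harmonic number by $H_j$ and Euler's constant by $\gamma$.

The \emph{quantile} $u_i$ of applicant $i$ is drawn uniformly from
$[F(x_i-),F(x_i)]$. The quantiles are independent and uniform on $[0,1]$. For an
algorithm whose decisions depend only on quantiles and independent coins, set
\[
A_n(q)=\E\Bigl[\sum_{i=1}^n\min\{t_i,n-i+1\}\one[u_i>q]\Bigr],\qquad
O_n(q)=\sum_{i=1}^n(1-q)^i .
\]

\begin{proposition}\label{pro:quantile}
We have $\E[\OPT_n]=\int_0^\infty O_n(F(x))\dd x$ and, for an algorithm as above,
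$\E[\ALG_n]=\int_0^\infty A_n(F(x))\dd x$.
\end{proposition}

\begin{proof}
For fixed $x$, the events $x_i>x$ and $u_i>F(x)$ agree almost surely. Write
$x_i=\int_0^\infty\one[x_i>x]\dd x$, do the same for the minima, and apply
Fubini's theorem.
\end{proof}

We set $\lambda=0$ if concurrent employment is unrestricted, and $\lambda=1$ if at
most two applicants may be employed at a time. Let $w=0.27846\ldots$ solve
$we^{w+1}=1$, and let
\[
\rho_0=e,\qquad \rho_1=\frac{2}{w(2+w)}=3.1522\ldots
\]

Contracts that do not extend the covered period can be omitted, so we assume that
there are none. A \emph{decision step} is a step in which hiring is permitted. Its
\emph{state} is $k$ if exactly $k-1$ steps, beginning with the current one, are
already covered. The initial state is $1$. With $d_k=\lambda(k-2)^+$, there are two
kinds of action in state $k$.
\begin{itemize}
\item If $k\ge2$, we may reject. The next step is a decision step with state $k-1$.
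\item We may hire for $t\ge k$ steps. Then hiring is forbidden during the next
$d_k$ steps, and the following decision step has state $t-d_k$.
\end{itemize}

\section{Uniformly Distributed Costs}\label{sec:uniform}

For uniform costs on $[0,1]$, we have $\E[\OPT_n]=H_{n+1}-1$. We show that reaching
state $k$ costs about $\rho_\lambda\ln k$, and that every good algorithm must reach
a state close to $n$.

Given a potential $\psi$, let $g_k(x)$ be the supremum of $\psi(k')-xt$ over all
actions in state $k$. Here $k'$ is the next state, and $t=0$ for a rejection. The
function $g_k$ is non-increasing.

\begin{lemma}\label{lem:potential}
Let $0<\alpha<\rho_\lambda$. There is an increasing function $\psi$ on $[1,\infty)$
with $\psi(1)=0$ and $\psi'(s)\le\alpha/s$, with equality for all large $s$, such
that $\int_0^1g_k(x)\dd x\le\psi(k)$ for every state $k$.
\end{lemma}

\begin{proof}
For $0<\delta\le1/4$, let $f_\delta(y)=(y^\delta-1)/\delta$ and
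\[
\Gamma_\delta=\int_0^\infty\sup_{y\ge1}\bigl(f_\delta(y)-v(y+\lambda)\bigr)^+\dd v .
\]
The integrand vanishes for $v\ge1$ and is at most $3v^{-1/3}$, and only
$y\le(4/v)^{4/3}$ matters in the supremum. As $\delta\to0$, dominated convergence
therefore gives
\[
\Gamma_\delta\to\int_0^1(-\ln v-1-\lambda v)^+\dd v
=v_\lambda+\frac{\lambda v_\lambda^2}{2}=\frac1{\rho_\lambda},
\]
where $v_0=1/e$ and $v_1=w$. By scaling, for $a,b>0$,
\begin{equation}\label{eq:scaling}
\int_0^\infty\sup_{y\ge1}\bigl(af_\delta(y)-xb(y+\lambda)\bigr)^+\dd x
=\frac{a^2\Gamma_\delta}{b}.
\end{equation}

Choose $J$ with $\alpha(1+1/J)^2<\rho_\lambda$. Then choose $\delta$ so small that
$\alpha(1+1/J)^2\Gamma_\delta\le1$, $\Gamma_\delta\le1/2$ and $J^\delta\le2$. Let
$\sigma(s)=\min\{\alpha,s^\delta/10\}$ and $\psi(k)=\int_1^k\sigma(s)\dd s/s$.
Considering $j\le J$ and $j>J$ separately, we see that
\begin{equation}\label{eq:sigma}
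\sigma(j)(1+1/j)^2\,\Gamma_\delta\le1\qquad\text{for all }j\ge1.
\end{equation}
Since $\sigma(js)\le\sigma(j)s^\delta$ for $s\ge1$, we also have
$\psi(jy)-\psi(j)\le\sigma(j)f_\delta(y)$ for $y\ge1$.

Let $k=j+1\ge2$. An action with $k'\le j$ has $\psi(k')-xt\le\psi(j)$. An action
with $k'=jy\ge j+1$ has duration
$t\ge k'+\lambda j-1\ge\frac{j^2}{j+1}(y+\lambda)$. By \eqref{eq:scaling} and
\eqref{eq:sigma},
\[
\int_0^1g_k(x)\dd x\le\psi(j)+\frac{(j+1)\sigma(j)^2\Gamma_\delta}{j^2}
\le\psi(j)+\frac{\sigma(j)}{j+1}\le\psi(k).
\]
In state $1$, every action has $t=k'\ge\frac12+\frac14(k'+\lambda)$. Hence
\eqref{eq:scaling} gives
$\int_0^1g_1(x)\dd x\le-\frac14+4\sigma(1)^2\Gamma_\delta<0=\psi(1)$.
\end{proof}

We state the next lemma in a generality that is needed in \S~\ref{sec:unknown}.
Suppose that $F(x)\le x$ for all $x\ge0$, and that all contracts end by step $n$.
Let $N=n/\ln^3n$. We stop observing the algorithm after the first decision that
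leads to a state of at least $N$, or else after its last decision. The
\emph{regret} of a decision with state $k$, cost $x$, duration $t$ and next state
$k'$ is
\begin{equation}\label{eq:regret}
\Bigl[\psi(k)-\int g_k\dd F\Bigr]+\Bigl[g_k(x)-\psi(k')+xt\Bigr].
\end{equation}
The first bracket is non-negative by Lemma~\ref{lem:potential} and the monotonicity
of $g_k$. The second is non-negative by definition. Let $R$ be the total regret of
the observed decisions.

\begin{lemma}\label{lem:regret}
If $\E[\ALG_n]\le C\ln n$, then $\E[\ALG_n]\ge(\alpha-o(1))\ln n+\E[R]$, where the
$o(1)$ term depends only on $\psi$ and $C$.
\end{lemma}

\begin{proof}
Given the past, \eqref{eq:regret} has the same expectation as
$xt+\psi(k)-\psi(k')$. Summing over the observed decisions gives
$\E[\ALG_n]\ge\E[\psi(k^*)]+\E[R]$, where $k^*$ is the last state reached. As
$\psi(N)=(\alpha-o(1))\ln n$, it remains to show that $\P[k^*<N]\to0$.

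Let $Z$ count the applicants of cost at most $(\ln^2n)/n$, so that
$\E[Z]\le\ln^2n$. If $k^*<N$, then all durations are below $2N$. If also
$Z\le(\ln^3n)/4$, these applicants cover at most $n/2$ steps, and so
$\ALG_n\ge(\ln^2n)/2$. Applying Markov's inequality to $Z$ and to $\ALG_n$ yields
$\P[k^*<N]\le(4+2C)/\ln n$.
\end{proof}

\begin{theorem}\label{thm:lower}
For uniform costs on $[0,1]$, every online algorithm satisfies
$\E[\ALG_n]\ge(e-o(1))\,\E[\OPT_n]$. If it employs at most two applicants at a
time, then $\E[\ALG_n]\ge(\rho_1-o(1))\,\E[\OPT_n]$.
\end{theorem}

\begin{proof}
We have $\E[\OPT_n]=(1+o(1))\ln n$. For each $n$, either $\E[\ALG_n]>4\ln n$ or
Lemma~\ref{lem:regret} applies with $C=4$. Since $R\ge0$ and $\alpha<\rho_\lambda$
is arbitrary, the claim follows.
\end{proof}

\section{Arbitrary Distributions}\label{sec:arbitrary}

\subsection{The Algorithm}

Let $c=1$ if $\lambda=0$, and $c=2/(2+w)=0.8777\ldots$ if $\lambda=1$. In both
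cases, $\rho:=\rho_\lambda$ satisfies
\begin{equation}\label{eq:rho}
\rho=c^2\bigl(e^{2/c-1}+\lambda/2\bigr)\le c(e+\lambda).
\end{equation}
In state $k$, we accept quantiles up to $\theta_k$, where $\theta_1=1$ and
$\theta_k=c/k$ for $k\ge2$. Thus $u\le\theta_k$ if and only if
$k\le K(u):=\max\{1,\lfloor c/u\rfloor\}$.

The main idea is to prescribe the expected number $m_k$ of visits to each state and
to derive the durations from it. We choose $m_1=2$ and $m_k=1$ for $k\ge2$. With
these numbers of visits, the expected number of hires with quantile above $q$ is
\[
G(q)=\sum_{k\ge1}m_k(\theta_k-q)^+=\int_q^1\sum_{k\le K(u)}m_k\dd u .
\]
To sustain these visits, an expected number of $c/(\ell+1)$ hires must lead to
state $\ell$. We give the shortest contracts to the most expensive hires, that is,
we set
\[
L(u)=\min\{\ell\ge1: c(H_{\ell+1}-1)\ge G(u)\}.
\]
This yields Algorithm~\ref{alg:main}. For $\lambda=0$, we have $L(u)\sim e/u$ as
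$u\to0$.

\begin{algorithm}[tb]
\caption{A strictly $\rho_\lambda$-competitive algorithm.}\label{alg:main}
$k\leftarrow1$\;
\ForEach{decision step $i$}{
  \eIf{$u_i\le\theta_k$}{
    hire applicant $i$ for $L(u_i)+d_k$ steps\;
    skip the next $d_k$ applicants\;
    $k\leftarrow L(u_i)$\;
  }{
    $k\leftarrow k-1$\;
  }
}
\end{algorithm}

With $K=K(q)$, we have
\begin{equation}\label{eq:G}
G(q)=2-c+cH_K-(K+1)q .
\end{equation}
For $k\ge2$, this gives $G(\theta_k)\ge cH_{k-1}>c(H_k-1)$. Hence, for all $k\ge1$,
\begin{equation}\label{eq:extend}
u\le\theta_k\quad\Longrightarrow\quad L(u)\ge k .
\end{equation}
So the algorithm takes only the actions listed in \S~\ref{sec:prelim}, and its
variable $k$ is the state. In particular, it covers every step, and for $\lambda=1$
it never employs three applicants.

The states at the decision steps form a Markov chain. We prove the following two
facts about it in \S~\ref{sec:markov}.

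\begin{lemma}\label{lem:visits}
The expected number $V_n(k)$ of visits to state $k$ in the first $n$ decision steps
is at most $m_k-k/(n+k-1)$.
\end{lemma}

\begin{lemma}\label{lem:overlap}
Let $n\ge2$. Then $A_n(0)\le7n/4-1$ if $\lambda=0$, and $A_n(0)\le(3n-1)/2$ if
$\lambda=1$.
\end{lemma}

\subsection{Analysis}

By Proposition~\ref{pro:quantile}, it suffices to show that $A_n\le\rho\,O_n$. We
begin with the analogue for an infinite horizon, where $O_n(q)$ becomes $(1-q)/q$.
Let
\[
a(u)=\sum_{k\le K(u)}m_k\bigl(L(u)+d_k\bigr).
\]

\begin{lemma}\label{lem:infinite}
For $0<q\le1$, we have $\int_q^1a(u)\dd u\le\rho(1-q)/q$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the continuous function with $\Phi(0)=0$ and slope $j$ on
$[H_j-1,H_{j+1}-1]$ for $j\ge1$. On this interval, $\Phi(y)=jy-b_j$ with
$b_j=(j+1)H_j-2j$. The substitution $y=G(u)/c$ gives
\begin{equation}\label{eq:split}
\int_q^1a(u)\dd u=c\,\Phi\bigl(G(q)/c\bigr)+\lambda\sum_{k\ge3}(k-2)(c/k-q)^+ .
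\end{equation}

First let $q\ge c/2$, and put $p=1-q$. The sum in \eqref{eq:split} vanishes, and
$G(q)/c=2p/c\le1+w<77/60=H_5-1$. The values $b_1,\dots,b_4$ are
$0,\frac12,\frac43,\frac{29}{12}$, so $b_j\ge(j-1)^2/4$ for $j\le4$. It follows
that $\Phi(y)\le y+y^2$ for $y\le H_5-1$. Thus \eqref{eq:split} is at most
$2p+4p^2/c\le p(2+5p)$. This is at most $\rho p/q$, because $(2+5p)(1-p)\le2.45$.

Now let $q<c/2$. We use the standard estimates
\[
0\le\gamma+\ln(j+1)-H_j\le\frac1{2(j+1)}+\frac1{12(j+1)^2}\le\frac{13}{24(j+1)} .
\]
Together with $1+s\le e^s$, they show that on the $j$-th interval
\[
\Phi(y)+y+2=(j+1)(y+2-H_j)\le e^{y+1-\gamma}+\tfrac{13}{24}.
\]
Since $\gamma+\ln2+35/24>e$, we conclude that
\begin{equation}\label{eq:Phi}
\Phi(y)\le e^{y+1-\gamma}-e\qquad\text{for }y\ge\gamma+\ln2 .
\end{equation}
From \eqref{eq:G}, $H_K\le\gamma+\ln(K+1)$, and $\ln s\le s-1$ at $s=(K+1)q/c$, we
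get
\[
G(q)/c\le\gamma+\ln(c/q)+2/c-2 .
\]
The right-hand side is at least $\gamma+\ln2$. As $\Phi$ is increasing,
\eqref{eq:Phi} bounds the first term of \eqref{eq:split} by $c^2e^{2/c-1}/q-ce$.
The sum in \eqref{eq:split} is at most
\[
\sum_{k\ge3}(c-kq)^+\le\int_2^{c/q}(c-sq)\dd s=\frac{(c-2q)^2}{2q}\le\frac{c^2}{2q}-c .
\]
By \eqref{eq:rho}, the total is at most $\rho/q-c(e+\lambda)\le\rho/q-\rho$.
\end{proof}

A finite horizon saves the prophet a fraction $(1-q)^n$ of $(1-q)/q$. We show next
that the algorithm saves at least as much, unless $q$ is very small. Let $z_0=5/2$
if $\lambda=0$, and $z_0=3$ if $\lambda=1$. Since $12e^{-5/2}<1$ and
$14e^{-3}<0.7$, we have
\begin{equation}\label{eq:z}
(4z+2)e^{-z}\le2c-1\qquad\text{for }z\ge z_0 .
\end{equation}
Moreover, $-\ln(1-q)\ge q/(1-q/2)$ implies
\begin{equation}\label{eq:power}
(1-q)^n\le e^{-(n+1)q}\qquad\text{if }(n+1)q\ge2 .
\end{equation}

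\begin{lemma}\label{lem:large}
If $z:=(n+1)q\ge z_0$, then $A_n(q)\le\rho\,O_n(q)$.
\end{lemma}

\begin{proof}
The first $n$ steps contain at most $n$ decision steps, so
\[
A_n(q)\le\int_q^1\sum_{k\le K(u)}V_n(k)\bigl(L(u)+d_k\bigr)\dd u .
\]
By Lemma~\ref{lem:visits}, $V_n(k)\le m_k(1-\varepsilon_k)$, where
$\varepsilon_k=k/(m_k(n+k-1))$ is non-decreasing in $k$. Let $\Delta_K$ be the
average of $\varepsilon_1,\dots,\varepsilon_K$ with weights $m_k$. It is
non-decreasing in $K$. Jensen's inequality with weights proportional to $k$ gives
\begin{equation}\label{eq:Delta}
\Delta_K=\frac1{K+1}\sum_{k=1}^K\frac{k}{n+k-1}\ge\frac{K}{2n+4(K-1)/3}.
\end{equation}
Since $d_k$ is also non-decreasing, Chebyshev's sum inequality yields
$A_n(q)\le\int_q^1(1-\Delta_{K(u)})a(u)\dd u$.

The function $(1-\Delta_{K(u)})\one[u>q]$ is non-negative and non-decreasing in
$u$. It is therefore a positive combination of indicators of intervals with right
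endpoint $1$. On each such interval, Lemma~\ref{lem:infinite} allows us to replace
$a(u)$ by $\rho/u^2$. Put $y=(1-q)/q$, substitute $s=1/u-1$, and write
$K_s=\max\{1,\lfloor c(s+1)\rfloor\}$. Using \eqref{eq:Delta} and $K_s-1\le s$, we
obtain
\begin{equation}\label{eq:saving}
A_n(q)\le\rho\Bigl(y-\int_0^y\frac{K_s}{2n+4s/3}\dd s\Bigr).
\end{equation}

We claim that $\int_0^bK_s\dd s\ge(2c-1)\int_0^b(s+\frac12)\dd s$ for all $b\ge0$.
For $b\le1$, this follows from $K_s\ge1$. For $b\ge1$, put $X=c(b+1)$. Then
\[
\int_0^bK_s\dd s\ge\frac1c\int_1^X\lfloor x\rfloor\dd x\ge\frac{X(X-1)}{2c}
\ge(2c-1)\frac{b(b+1)}2 .
\]
Since $1/(2n+4s/3)$ is decreasing, the claim allows us to replace $K_s$ by
$(2c-1)(s+\frac12)$ in \eqref{eq:saving}. Under the weight $s+\frac12$ on $[0,y]$,
the mean of $s$ is at most $2y/3$. By Jensen's inequality, \eqref{eq:z} and
\eqref{eq:power}, the integral in \eqref{eq:saving} is thus at least
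\[
\frac{(2c-1)\,y(y+1)}{4n+16y/9}=\frac{(2c-1)\,y}{4nq+16(1-q)/9}
\ge\frac{(2c-1)\,y}{4z+2}\ge y(1-q)^n .
\]
Hence $A_n(q)\le\rho\,y\,(1-(1-q)^n)=\rho\,O_n(q)$.
\end{proof}

The remaining quantiles are handled by convexity, which gives our main result.

\begin{theorem}\label{thm:upper}
For every distribution, Algorithm~\ref{alg:main} with $\lambda=0$ is strictly
$e$-competitive. With $\lambda=1$, it employs at most two applicants at a time and
is strictly $\rho_1$-competitive. Both ratios are best possible.
\end{theorem}

\begin{proof}
Optimality is Theorem~\ref{thm:lower}. We show that $A_n\le\rho\,O_n$. We have
$A_1=O_1$ and $A_2(q)\le3(1-q)\le\rho_1O_2(q)$, so we may assume $n\ge2+\lambda$.
By Lemma~\ref{lem:large}, only $q\le q_0:=z_0/(n+1)$ remains.

Let $\pi_{ik}$ be the probability that step $i$ is a decision step with state $k$.
Then
\[
A_n(q)=\int_q^1\sum_{i=1}^n\sum_{k\le K(u)}\pi_{ik}\min\{L(u)+d_k,\,n-i+1\}\dd u .
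\]
The integrand is non-increasing in $u$, so $A_n$ is convex. Let $T$ be the tangent
to the convex function $O_n$ at $q_0$, and let $p=1-q_0$. By \eqref{eq:power},
\begin{align*}
T(0)=\sum_{i=1}^n\bigl(p^i+iq_0p^{i-1}\bigr)
&=\frac{2-2p^{n+1}-z_0p^n}{q_0}-1\\
&\ge\frac{2-(2+z_0)e^{-z_0}}{z_0}\,(n+1)-1 .
\end{align*}
The coefficient of $n+1$ exceeds $0.65$ for $z_0=5/2$ and $0.58$ for $z_0=3$. We
have $e(0.65n-0.35)\ge7n/4-1$ and, for $n\ge3$, $\rho_1(0.58n-0.42)\ge(3n-1)/2$. So
Lemma~\ref{lem:overlap} gives $A_n(0)\le\rho T(0)$, while Lemma~\ref{lem:large}
gives $A_n(q_0)\le\rho T(q_0)$. By convexity, $A_n\le\rho T\le\rho\,O_n$ on
$[0,q_0]$.
\end{proof}

\section{Unknown Distributions}\label{sec:unknown}

In this section $\lambda=0$, and the algorithm does not know $F$.

\subsection{An Algorithm Based on Ranks}

Let $r_i$ be the rank of $u_i$ among $u_1,\dots,u_i$, where the smallest has rank
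$1$. It can be found by comparing costs and breaking ties with random labels. As is
well known, $r_1,\dots,r_i$ are independent, each $r_j$ is uniform on
$\{1,\dots,j\}$, and these ranks are independent of the order statistics of
$u_1,\dots,u_i$. The numbers $v_i$ in Algorithm~\ref{alg:ranks} are therefore
independent and uniform on $(0,i]$. Every step is covered, because $\ell_i\ge1$.

\begin{algorithm}[tb]
\caption{A strictly $8.903$-competitive algorithm for unknown $F$.}\label{alg:ranks}
\For{$i\leftarrow1,2,\dots$}{
  draw $v_i$ uniformly from $(r_i-1,r_i]$\;
  $\ell_i\leftarrow\min\{\lfloor2i/v_i\rfloor-1,\;4i\}$\;
  \If{$i+\ell_i>j+\ell_j$ for all $j<i$}{
    hire applicant $i$ for $\ell_i$ steps\;
  }
}
\end{algorithm}

\begin{lemma}\label{lem:ranks}
We have $\E[t_i\mid v_i=v]\le i\,h(v)$, where $h(v)=\min\{4,2/v\}$ for $v\le1$ and
$h(v)=25/(2v(v+2)^2)$ for $v>1$.
\end{lemma}

\begin{proof}
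For $v\le1$, use $t_i\le\ell_i$. For $v>1$, let $\ell=\ell_i$, $D=i+\ell$ and
$j_0=\lceil D/5\rceil\le i$. If $j_0\le j<i$, then $D-j\le4j$, and so
$\P[j+\ell_j\ge D]=2/(D-j+1)$. Applicant $i$ is thus hired with probability at most
\[
\prod_{j=j_0}^{i-1}\frac{D-j-1}{D-j+1}=\frac{\ell(\ell+1)}{(D-j_0)(D-j_0+1)}
\le\frac{25}{16}\cdot\frac{\ell(\ell+1)}{(i+\ell-1)(i+\ell+1/4)},
\]
where we used $D-j_0\ge4(D-1)/5$. After multiplication by $\ell$, the last
expression is increasing in $\ell$. With $\mu=2i/v\ge\ell+1\ge2$, we get
\[
\E[t_i\mid v_i=v]\le\frac{25}{16}\cdot\frac{\mu(\mu-1)^2}{(i+\mu-2)(i+\mu-3/4)}
\le\frac{25}{16}\cdot\frac{\mu^3}{(i+\mu)^2}=i\,h(v).
\]
The second inequality holds because $i+\mu\ge3\mu/2$ and, for $\mu\ge2$,
$(1-\frac1\mu)^2\le(1-\frac4{3\mu})(1-\frac1{2\mu})$.
\end{proof}

\begin{theorem}\label{thm:ranks}
Algorithm~\ref{alg:ranks} is strictly $8.903$-competitive for every distribution.
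This holds even if contracts that extend beyond step $n$ are paid in full.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ranks}, $\E[t_i\one[r_i=r]]\le h_r:=\int_{r-1}^rh(v)\dd v$. Fix
$q>0$, and let $\tau_r$ be the step in which the $r$-th quantile of at most $q$
appears. The $r$-th smallest of $u_1,\dots,u_i$ exceeds $q$ if and only if
$\tau_r>i$. Since ranks and order statistics are independent,
\[
\sum_{i=1}^n\E\bigl[t_i\one[u_i>q]\bigr]\le\sum_{r=1}^nh_r\sum_{i=r}^n\P[\tau_r>i]
\le\sum_{r=1}^nh_r\,\E[\min\{\tau_r-r,n\}] .
\]
Now $\tau_r-r$ is a sum of $r$ copies of $\tau_1-1$, and
$\E[\min\{\tau_1-1,n\}]=O_n(q)$. As $\min\{\cdot,n\}$ is subadditive, the right-hand
side is at most $O_n(q)\sum_rrh_r$. The bound extends to $q=0$ by continuity.
Finally,
\[
\sum_{r\ge1}rh_r\le\int_0^1h(v)\dd v+\int_1^\infty(v+1)h(v)\dd v
=2+2\ln2+\frac{25}2\Bigl(\frac16+\frac{\ln3}4\Bigr)<8.903 .
\]
Integrating as in Proposition~\ref{pro:quantile} completes the proof.
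\end{proof}

\subsection{Lower Bound}

An algorithm that is nearly optimal for uniform costs rarely signs a contract of
large total cost. We hide rare gaps in the distribution at which such contracts
are needed.

\begin{theorem}\label{thm:separation}
There is an $\varepsilon>0$ such that no algorithm without knowledge of $F$ is
strictly $(e+\varepsilon)$-competitive for all distributions on $[0,1]$, even if it
knows $n$.
\end{theorem}

\begin{proof}
Fix the constants $M=960e^{13}$, $B=2M^2$ and $\eta=e^{-26-2M^2}/(48M)$. Let
$\alpha\in[2.7,e)$, take $\psi$, $N$ and $R$ from \S~\ref{sec:uniform}, and let $n$
be large.

\emph{The distribution.} A \emph{scale} is a power $s$ of $1/B$ with
$M^2/N\le s\le1/\ln n$. There are $S=(1-o(1))\ln n/\ln B$ scales. Starting from the
uniform distribution, a \emph{trap} at $s$ removes the mass from
$[s/M^2,s/M]\cup[2s/M,s]$ and spreads it evenly over $[s,2s]$. Different traps
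affect intervals with disjoint interiors, and $F(x)\le x$ always holds. We place a
trap at each scale independently with probability $\eta$. Since $O_n(q)\le1/q$, a
trap at $s$ increases $\E[\OPT_n]$ by at most $\int_{s/M^2}^{2s}\dd x/F(x)\le4M$.
Averaged over the traps,
\begin{equation}\label{eq:opttrap}
\E[\OPT_n]\le H_{n+1}+4M\eta S .
\end{equation}

\emph{Two sources of regret.} Let $\psi^*(x)=\max_{t\in\mathbb N}(\psi(t)-xt)$. Then
$g_1=\psi^*$ and $g_k=\max\{\psi(k-1),\psi^*\}$ for $k\ge2$. As $x\to0$, we have
$\psi^*(x)=\psi(1/x)+\alpha\ln(\alpha/e)+o(1)$. So, if $k\le10/s$, then
$g_k\le\psi(10/s)$ on $[s,2s]$, whereas $g_k\ge\psi(10/s)+1$ on $[s/40,s/20]$. A
trap at $s$ moves all mass from the latter interval to the former. It therefore
contributes at least $s/40$ to the first bracket of \eqref{eq:regret} whenever
$k\le10/s$. The contributions of different traps are non-negative and add up.

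Call a contract \emph{$s$-long} if $xt\ge10$ and $10/t\le s\le Mx$. If $xt\ge10$,
comparison with the duration $\lceil t/2\rceil$ shows that the second bracket of
\eqref{eq:regret} is at least $xt/3-e\ln2\ge xt/10$. Such a contract is $s$-long for
at most $1+\log_B(Mxt/10)\le xt/5$ scales.

Let $E_s$ be the event that an observed decision in the first
$W=\lfloor M^2/s\rfloor$ steps signs an $s$-long contract. Let $Y_s$ be the number
of observed decisions in states $k\le10/s$. We have shown that $R\ge\sum_sR_s$,
where
\[
R_s=\frac s{40}\,Y_s\,\one[\text{trap at }s]+\frac12\,\one[E_s].
\]

\emph{The regret at one scale.} We claim that $\E[R_s]\ge12M\eta$. Condition on the
traps at all other scales. Let $\P_1$ and $\P_0$ be the laws with and without a
trap at $s$. The likelihood ratio of one cost has second moment at most $1+2s$
under $\P_0$. The algorithm does not know $F$, so $E_s$ is determined by its coins
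and the first $W$ costs. The Cauchy--Schwarz inequality gives
$\P_1[E_s]^2\le e^{2M^2}\P_0[E_s]$. If $\P_1[E_s]>e^{-13}$, it follows that
$\E[R_s]\ge\frac12(1-\eta)e^{-26-2M^2}\ge12M\eta$.

Suppose instead that $\P_1[E_s]\le e^{-13}$, and fix a step $i\le W$. Consider the
event that no earlier cost is below $s/M$ and that none of the preceding
$\lfloor10M/s\rfloor$ costs is below $s$. Under $\P_1$, its probability is at least
\[
(1-s/M^2)^{M^2/s}\,(1-s/M-s/M^2)^{10M/s}\ge e^{-12}.
\]
If this event occurs and $E_s$ does not, every observed contract before step $i$
has $t<\max\{10/s,10/x\}\le10M/s\le N$. So step $i$ is still observed. Any earlier
contract that covers step $i$ was signed in the preceding $\lfloor10M/s\rfloor$
steps. It thus has $x\ge s$ and $t<10/s$. Hence step $i$ is counted by $Y_s$, and
\[
\E[R_s]\ge\eta\,\frac{sW}{40}\,(e^{-12}-e^{-13})\ge\frac{\eta M^2}{80e^{13}}=12M\eta .
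\]

\emph{The ratio.} Let the algorithm be strictly $\rho$-competitive for all
distributions on $[0,1]$. Then Lemma~\ref{lem:regret} applies to every set of traps
with a common constant $C$. Put $\beta=M\eta/\ln B$. Averaging over the traps, using
\eqref{eq:opttrap}, and letting $n\to\infty$ gives
$\rho\ge(\alpha+12\beta)/(1+4\beta)$. Since $\beta$ does not depend on $\alpha$, we
obtain $\rho\ge(e+12\beta)/(1+4\beta)$. This constant exceeds $e$, because $12>4e$.
\end{proof}

\section{Analysis of the Markov Chain}\label{sec:markov}

It remains to prove the two lemmas on Algorithm~\ref{alg:main}.

\subsection{Number of Visits}

\begin{proof}[Proof of Lemma~\ref{lem:visits}]
We use induction on $n$. For $n=1$, both sides equal $\one[k=1]=m_k-1$. The function
$G$ varies by exactly $c/(k+1)$ on the interval where $L(u)=k$. Hence, for a uniform
quantile $u$,
\[
\sum_{j\ge1}m_j\,\P[u\le\theta_j,\ L(u)=k]=\frac c{k+1}.
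\]
State $k$ is entered at the start, by a hire, or by a rejection in state $k+1$. The
induction hypothesis, which includes $V_n(j)\le m_j$, therefore gives
\begin{align*}
V_{n+1}(k)&\le\one[k=1]+\frac c{k+1}
+\Bigl(1-\frac c{k+1}\Bigr)\Bigl(1-\frac{k+1}{n+k}\Bigr)\\
&=m_k-\frac{k+1-c}{n+k}\le m_k-\frac k{n+k}.\qedhere
\end{align*}
\end{proof}

\subsection{Overlap of Contracts}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Let $\lambda=0$, and let $k_i$ be the state in step $i$. By \eqref{eq:extend},
$k_{i+1}\le j$ requires both $k_i\le j+1$ and $u_i>1/(j+1)$. Induction on $i$ gives
\[
\P[k_i\le j]\le\frac j{j+i-1}.
\]
The quantity $A_n(0)-n$ is the expected sum, over all hires, of the number of steps
up to $n$ that were already covered. The first hire contributes nothing. For
$i\ge2$, put $b=n-i+1$. Step $i$ contributes
\begin{align*}
\E\Bigl[\frac{\min\{k_i-1,b\}}{k_i}\Bigr]
&\le\E\Bigl[\frac b{\max\{k_i,b+1\}}\Bigr]=b\sum_{j>b}\frac{\P[k_i\le j]}{j(j+1)}\\
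&\le b\sum_{j>b}\frac1{(j+1)(j+i-1)}\le\frac b{\sqrt{(b+1)n}}\le\sqrt{\frac{b-1/2}n}.
\end{align*}
Here we used the Cauchy--Schwarz inequality and $\sum_{j>m}j^{-2}\le1/m$. Summing
over $b=1,\dots,n-1$ and using Cauchy--Schwarz again, we obtain
\[
A_n(0)-n\le\sqrt{\frac{(n-1)^3}{2n}}\le\frac{3n}4-1 .
\]
For $n\ge2$, the last inequality is equivalent to $(n-2)(n^2+2n-4)\ge0$.

Now let $\lambda=1$. Then $A_n(0)=n+\E[Y]$, where $Y$ counts the steps up to $n$ in
which two applicants are employed. Give these steps weight $1$ and all other steps
weight $-1$. Cut $\{1,\dots,n\}$ into blocks, each consisting of a decision step and
the steps skipped after it. A block that starts in state $1$, such as the first
block, has weight $-1$. A block that starts in state $k\ge2$ has weight $-1$ after a
rejection and weight at most $k-1$ after a hire. Given the past, its expected weight
is at most $\frac ck(k-1)-(1-\frac ck)=c-1\le0$. The total weight $2Y-n$ therefore
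has expectation at most $-1$, and $A_n(0)\le(3n-1)/2$.
\end{proof}

\section{Conclusion}

For known distributions, the optimal competitive ratio is $e$, and it rises only to
about $3.152$ when at most two contracts may overlap. In both settings, uniform
costs are the worst case as $n\to\infty$, and knowing the horizon does not improve
the ratio as long as wages stop at step $n$.

We have not determined the optimal strict ratio for unknown distributions. It lies
in $(e,8.903]$, and the gap above $e$ given by our proof is extremely small. The
optimal ratio under a limit of three or more concurrent contracts also remains open.

\end{document}
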